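\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{d_{\Omega}}
\DeclareMathOperator{\lcodima}{\underline{co\,dim}_A}

\begin{document}

\title{A short proof of Hardy inequalities for thin complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lehrb\"ack's theorem that an open set in a metric space
admits a weighted Hardy inequality when its complement has large lower Assouad
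codimension. The inequality is obtained by integrating one estimate for level
sets. All weight exponents are treated at once, and the only geometric tool is
the $5r$-covering lemma. The proof also covers the endpoint $\beta=p-1$, and an
example shows that the exponent in the Poincar\'e inequality assumed for
$\beta>0$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a proper open subset of a metric measure space $X=(X,d,\mu)$, and
write $\Omega^c=X\setminus\Omega$ and $\dom(x)=\dist(x,\Omega^c)$. The
\emph{$(p,\beta)$-Hardy inequality} is the estimate
\begin{equation}\label{eq:hardy}
\int_\Omega |u|^p\,\dom^{\beta-p}\,d\mu\le C\int_\Omega g^p\,\dom^{\beta}\,d\mu .
\end{equation}
The set $\Omega$ \emph{admits} this inequality if one constant $C$ works for every
$u\in\Lip_0(\Omega)$ and every upper gradient $g$ of $u$ (see
Section~\ref{sect:prelim} for the terminology).

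Inequality~\eqref{eq:hardy} is known to hold in two opposite situations. One is
that of a thick complement, studied by Lewis~\cite{Lewis} and Wannebo~\cite{W}.
This paper concerns the other one, where the complement is thin. For $X=\R^n$ and
$\beta=0$, a sufficient condition of this kind appears in~\cite{KZ,LMM}, building
on work of Aikawa~\cite{A}. The general result is the main theorem of
Lehrb\"ack~\cite[Theorem~1.1]{L}, and our purpose is to give it a simpler proof.
We obtain it in the following form.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and $\beta\le p-1$, and put $q=\min\{p,p-\beta\}$. Suppose that
$X$ is unbounded, that $\mu$ is doubling, and that $X$ supports a $q$-Poincar\'e
inequality. Then every open set $\Omega\subsetneq X$ with
\[
\lcodima(\Omega^c)>p-\beta
\]
admits a $(p,\beta)$-Hardy inequality. Moreover, \eqref{eq:hardy} holds for all
$u\in\Lip_b(X)$.
\end{thm}

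Since $q=p$ for $\beta\le0$ and $q=p-\beta$ for $\beta>0$, these are the hypotheses
of~\cite{L}, except that we allow $\beta=p-1$ and do not require $X$ to be complete.

The proof in~\cite{L} has two stages. First the case $\beta<0$ is established by
summing over chains of balls at all scales. This uses the $(p,p)$-Poincar\'e
inequality, which is itself a nontrivial consequence of the hypotheses
(see~\cite{HaK}), and one has to show that the resulting constant is
$O(1/|\beta|)$ as $\beta\to0$. That rate is then used to reach $0\le\beta<p-1$ by a
change of test function, following Wannebo. For these $\beta$, a further
approximation argument gives the statement about $\Lip_b(X)$. Lehrb\"ack asks
in~\cite[Remark~4.1]{L} for a proof of the case $\beta\ge0$ which does not pass
through $\beta<0$.

Later approaches yield the wider scale of Hardy--Sobolev inequalities, but rest on
stronger tools and apply to fewer spaces. Lehrb\"ack and V\"ah\"akangas~\cite{LV}
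work in $\R^n$ and adapt the embedding theorems of Horiuchi~\cite{Ho}; see also the
monograph~\cite{KLV}. Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and
V\"ah\"akangas~\cite{DILTV} combine Muckenhoupt properties of distance functions with
the two-weight estimates of P\'erez and Wheeden~\cite{PW} for Riesz potentials. They
need $p>1$ and extra growth conditions on the measure, such as
$\mu(B(x,r))\ge cr^Q$.

Our proof is direct, and it is the same for all $p$ and $\beta$. We cover the set
$\{|u|>2\tau\}$ by balls which are just large enough for a truncation of $u$ to have
a small average. As $\Omega^c$ is thin, the level set carries only a small part of
the weight $\dom^{\beta-p}$ in such a ball. The measure of the ball, in turn, is
controlled either by $\{|u|>\tau\}$ or, through a single use of the Poincar\'e
inequality, by $g$. Integration in $\tau$ then gives~\eqref{eq:hardy}. No chains of
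balls, maximal function or potential estimates, Sobolev--Poincar\'e inequalities or
self-improvement theorems are involved.

The devices we combine are classical. The level set estimate is a good-$\lambda$
inequality in the manner of Burkholder and Gundy~\cite{BG} and Coifman and
Fefferman~\cite{CF}. Closest in method are the papers of Franchi, P\'erez and
Wheeden~\cite{FPW} and MacManus and P\'erez~\cite{MP}, where such inequalities are
used to derive weighted Poincar\'e inequalities from unweighted ones. The
truncation is due to Maz'ya~\cite{M}, and the selection of balls by a density
threshold is familiar from the boxing inequality~\cite{G,KKST}.
Lemma~\ref{lemma:small} is a version of the known $A_\infty$ property of distance
weights~\cite[Theorem~3.4]{DILTV}. A strict dimension bound was used to absorb an
error term by Dyda and V\"ah\"akangas~\cite{DV}, for fractional Hardy inequalities.
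What makes the present argument short is that we truncate before selecting the
balls, so that one covering suffices.

Section~\ref{sect:prelim} contains the definitions. The level set estimate is
proved in Section~\ref{sect:level} and Theorem~\ref{thm:main} in
Section~\ref{sect:main}. In Section~\ref{sect:sharp}, which is not needed for the
proof, we show that for $\beta>0$ the $(p-\beta)$-Poincar\'e inequality cannot be
replaced by one with a larger exponent. The role of this assumption was left open
in~\cite{L}.

The letter $C$ stands for positive constants which may change from line to line.
They depend only on $p$, $\beta$, and the exponents and constants in the doubling,
Poincar\'e and codimension conditions. We write $C_\eps$ when a constant depends
also on a parameter $\eps$.

\section{Metric spaces and the lower Assouad codimension}\label{sect:prelim}

Balls $B=B(x,r)$ are closed, and $aB=B(x,ar)$. The measure $\mu$ is a Borel measure
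which is positive and finite on balls, and it is \emph{doubling}:
$\mu(2B)\le C\mu(B)$ for all balls $B$. If $X$ is unbounded, then $\mu(X)=\infty$.
Indeed, for a fixed $x_0$ and $r=d(x,x_0)\ge1$,
\[
\mu(B(x_0,1))\le\mu(B(x,2r))\le C\mu(B(x,r/2))\le C\mu\bigl(X\setminus B(x_0,r/3)\bigr),
\]
and for a finite measure the last term would tend to zero as $r\to\infty$.

The \emph{$5r$-covering lemma} \cite[Theorem~1.2]{HEI} states that any family of
balls with uniformly bounded radii has a pairwise disjoint subfamily $\{B_i\}$ such
that the balls $5B_i$ cover the union of the family. The subfamily is countable
here, since balls have positive and finite measure.

A Borel function $g\ge0$ is an \emph{upper gradient} of $u\colon X\to\R$ if
$|u(x)-u(y)|\le\int_\gamma g$ for every rectifiable curve $\gamma$ with endpoints
$x$ and $y$, the integral being taken with respect to arc length. The space $X$
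supports a \emph{$q$-Poincar\'e inequality} if there are $C>0$ and $\lambda\ge1$
such that
\begin{equation}\label{eq:poincare}
\fint_B|u-u_B|\,d\mu\le Cr\biggl(\fint_{\lambda B}g^q\,d\mu\biggr)^{1/q}
\end{equation}
for all balls $B=B(x,r)$, all Lipschitz functions $u$ and all upper gradients $g$ of
$u$. Here $u_B=\fint_Bu\,d\mu=\mu(B)^{-1}\int_Bu\,d\mu$. We write $\Lip_b(X)$ for the
Lipschitz functions on $X$ with bounded support, and $\Lip_0(\Omega)$ for the
Lipschitz functions with compact support in $\Omega$. Extension by zero gives
$\Lip_0(\Omega)\subset\Lip_b(X)$.

Upper gradients behave well under truncation. If $u$ is continuous with an upper
gradient $g$, and if $\tau>0$, then
\begin{equation}\label{eq:trunc}
v=\min\bigl\{1,(|u|/\tau-1)_+\bigr\}
\quad\text{has the upper gradient}\quad
h=\tau^{-1}g\,\chi_{\{\tau<|u|<2\tau\}}.
\end{equation}
To see this, let $\gamma$ run from $x$ to $y$, where $v(x)<v(y)$. Let $b$ be the first
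time at which $v\circ\gamma=v(y)$, and let $a$ be the last earlier time at which
$v\circ\gamma=v(x)$. Then $\tau<|u\circ\gamma|<2\tau$ on $(a,b)$, and so
$v(y)-v(x)\le\tau^{-1}|u(\gamma(b))-u(\gamma(a))|\le\int_\gamma h$. Only curves in
$\{u\ne0\}$ were used for $g$, so for $u\in\Lip_0(\Omega)$ it is enough in what
follows that $g$ be an upper gradient in $\Omega$.

Finally, the \emph{lower Assouad codimension} $\lcodima(\Omega^c)$ is the supremum of
the exponents $t\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{eq:codim}
\mu\bigl(B(w,R)\cap\{\dom<\rho\}\bigr)\le C\Bigl(\frac\rho R\Bigr)^t\mu(B(w,R))
\end{equation}
whenever $w\in\Omega^c$ and $0<\rho<R<\diam(X)$.

\section{A weighted estimate for level sets}\label{sect:level}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}.
Put $s=p-\beta$, so that $1\le q\le s$, and fix $t>s$ for which~\eqref{eq:codim}
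holds. Letting $\rho\to0$ in~\eqref{eq:codim} shows that $\mu(\Omega^c)=0$. We write
\[
d\nu=\dom^{-s}\,d\mu
\qquad\text{and}\qquad
R_B=r+\dom(x)\quad\text{for }B=B(x,r).
\]
The thinness of $\Omega^c$ enters through the following lemma. With $\eps=1$, it
shows in particular that $\nu$ is finite on balls.

\begin{lemma}\label{lemma:small}
Let $\eps>0$, and let $F$ be a Borel subset of a ball $B$ with
$\mu(F)\le\eps^t\mu(B)$. Then
\[
\nu(F)\le C\eps^{t-s}R_B^{-s}\mu(B).
\]
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $R=R_B$. We first check that
\[
\mu\bigl(B\cap\{\dom<\rho\}\bigr)\le C(\rho/R)^t\mu(B)\qquad\text{for all }\rho>0.
\]
This is trivial if $\rho\ge R/2$ or if the set on the left is empty. Otherwise
$\dom(x)\le r+R/2$, that is, $R\le4r$. Take $w\in\Omega^c$ with $d(x,w)\le R$. Then
$B\subset B(w,2R)\subset12B$, and the estimate follows from~\eqref{eq:codim} and
doubling. Now Fubini's theorem gives
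\[
\nu(F)=s\int_0^\infty\mu\bigl(F\cap\{\dom<\rho\}\bigr)\frac{d\rho}{\rho^{s+1}}
\le C\mu(B)\int_0^\infty\min\Bigl\{\frac\rho R,\eps\Bigr\}^t\frac{d\rho}{\rho^{s+1}},
\]
and the last integral equals $\bigl(\frac1{t-s}+\frac1s\bigr)\eps^{t-s}R^{-s}$.
\end{proof}

\begin{proposition}\label{prop:level}
Let $g$ be an upper gradient of $u\in\Lip_b(X)$. For all $\tau>0$ and $0<\eps<1$,
\begin{equation}\label{eq:level}
\nu(\{|u|>2\tau\})\le C\eps^{t-s}\,\nu(\{|u|>\tau\})
+\frac{C_\eps}{\tau^q}\int_{\{\tau<|u|<2\tau\}}(g\,\dom)^q\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
Write $A=\{|u|>2\tau\}$ and $G=\{|u|>\tau\}$, and let $v$ and $h$ be as
in~\eqref{eq:trunc}, so that $\chi_A\le v\le\chi_G$. Since $G$ is bounded and
$\mu(X)=\infty$, there is a ball $B_0\supset G$, of radius $r_0$ say, with
$\mu(G)\le\eps^t\mu(B_0)$.

Let $x\in A$. The average $v_{B(x,r)}$ equals $1$ for small $r$, because $A$ is open,
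and it is at most $\eps^t$ for $r\ge2r_0$. Hence there is a largest $r$ of the form
$(5\lambda)^k$, $k\in\Z$, for which it exceeds $\eps^t$. Then $r<2r_0$, and the ball
$B=B(x,r)$ satisfies
\begin{equation}\label{eq:stop}
v_{5\lambda B}\le\eps^t<v_B .
\end{equation}

The first inequality in~\eqref{eq:stop} gives
$\mu(A\cap5\lambda B)\le\eps^t\mu(5\lambda B)$. As $R_{5\lambda B}\ge R_B$,
Lemma~\ref{lemma:small} and doubling yield
\begin{equation}\label{eq:first}
\nu(A\cap5\lambda B)\le C\eps^{t-s}R_B^{-s}\mu(B).
\end{equation}

The second inequality in~\eqref{eq:stop} gives
\begin{equation}\label{eq:second}
\mu(B)\le2\mu(G\cap B)+C_\eps\,r^q\int_{\lambda B}h^q\,d\mu .
\end{equation}
Indeed, if $\mu(B)>2\mu(G\cap B)$, then $v$ vanishes on more than half of $B$. Thus
$\fint_B|v-v_B|\,d\mu\ge\eps^t/2$, and the Poincar\'e inequality~\eqref{eq:poincare}
bounds $\mu(\lambda B)$ by the last term of~\eqref{eq:second}.

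We insert~\eqref{eq:second} into~\eqref{eq:first}. On $\lambda B$ we have
$\dom\le\lambda R_B$, and therefore $R_B^{-s}\le C\dom^{-s}$ and, since $q\le s$, also
$r^qR_B^{-s}\le R_B^{q-s}\le C\dom^{q-s}$. It follows that
\begin{equation}\label{eq:local}
\nu(A\cap5\lambda B)\le C\eps^{t-s}\nu(G\cap B)+C_\eps\int_{\lambda B}(h\,\dom)^q\,d\nu .
\end{equation}
By the $5r$-covering lemma, we can select balls $B_i$ among those constructed above
so that the balls $\lambda B_i$ are pairwise disjoint and the balls $5\lambda B_i$
cover $A$. Summing~\eqref{eq:local} over the $B_i$ gives~\eqref{eq:level}.
\end{proof}

\section{The Hardy inequality}\label{sect:main}

It remains to integrate over the levels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be an upper gradient of $u\in\Lip_b(X)$. The two integrals
in~\eqref{eq:hardy} are
\[
I=\int_X|u|^p\,d\nu\qquad\text{and}\qquad J=\int_X(g\,\dom)^p\,d\nu .
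\]
Here $I<\infty$, since $\nu$ is finite on balls, and we may assume that $I>0$.
Multiply~\eqref{eq:level} by $p\tau^{p-1}$ and integrate over $0<\tau<\infty$. Since
$q\le p$, we have $\int_{a/2}^a\tau^{p-q-1}\,d\tau\le a^{p-q}$ for $a>0$, and Fubini's
theorem gives
\[
2^{-p}I\le C\eps^{t-s}I+C_\eps\int_{\{u\ne0\}}|u|^{p-q}(g\,\dom)^q\,d\nu
\le C\eps^{t-s}I+C_\eps I^{1-q/p}J^{q/p}.
\]
The last step is H\"older's inequality, and is trivial if $q=p$. As $t>s$, we can fix
$\eps$ so that $C\eps^{t-s}\le2^{-p-1}$. Then $I\le CI^{1-q/p}J^{q/p}$, and hence
$I\le CJ$.
\end{proof}

\section{Sharpness of the assumptions}\label{sect:sharp}

The range $\beta\le p-1$ cannot be enlarged. The unit sphere in $\R^n$ has lower
Assouad codimension $1$, but its complement admits no $(p,\beta)$-Hardy inequality
with $1\le p<n$ and $\beta>p-1$; see~\cite[Section~4]{LV}. The endpoint $\beta=p-1$ was
previously known in $\R^n$~\cite{LV} and under the additional assumptions
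of~\cite{DILTV}. It does not conflict with the counterexample for $p-\beta\le1$ quoted
in~\cite[Section~8]{L}, since there $\lcodima(\Omega^c)=1$, and so the strict
codimension bound fails when $p-\beta=1$.

A weighted one-dimensional variant of the sphere example shows that the exponent
$q=p-\beta$ is optimal when $\beta\ge0$. In particular, a $p$-Poincar\'e inequality is
not enough in Theorem~\ref{thm:main} when $\beta>0$.

\begin{example}
Let $0\le\beta\le p-1$ and $m>p-\beta$, and choose $a$ with $p-\beta<a<m$. Equip
$X=[-1,\infty)$ with the Euclidean distance and the measure $d\mu=\omega\,dx$, where
$\omega(x)=|x|^{a-1}$. This space is complete and unbounded, and a ball $B$ of radius
$r$ is an interval of length between $r$ and $2r$. Since $0<a-1<m-1$, the power weight
$\omega$ belongs to the Muckenhoupt class $A_m(\R)$. Thus $\mu$ is doubling, and if $g$
is an upper gradient of $u$, then
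\[
\operatorname*{osc}_B u\le\int_Bg\,dx
\le\biggl(\int_Bg^m\,d\mu\biggr)^{1/m}
\biggl(\int_B\omega^{-1/(m-1)}\,dx\biggr)^{1-1/m}
\le Cr\biggl(\fint_Bg^m\,d\mu\biggr)^{1/m}.
\]
Hence $X$ supports an $m$-Poincar\'e inequality.

Let $\Omega=X\setminus\{0\}$. We have $r^a/a\le\mu(B(0,r))\le2r^a/a$ for all $r>0$, and
so $\lcodima(\Omega^c)=a>p-\beta$. For $j\ge4$, the function
$u_j(x)=\min\{1,(-jx-1)_+\}$ belongs to $\Lip_0(\Omega)$ and equals $1$ on
$[-1,-\frac12]$. The left-hand side of~\eqref{eq:hardy} is therefore bounded away from
zero along this sequence. But $g_j=j\chi_{[-2/j,-1/j]}$ is an upper gradient of $u_j$,
and
\[
\int_\Omega g_j^p\,\dom^\beta\,d\mu=j^p\int_{1/j}^{2/j}x^{\beta+a-1}\,dx
=Cj^{p-\beta-a}\longrightarrow0\qquad\text{as }j\to\infty .
\]
Thus $\Omega$ does not admit a $(p,\beta)$-Hardy inequality.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} H. Aikawa, \emph{Quasiadditivity of Riesz capacity},
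Math. Scand. \textbf{69} (1991), 15--30.

\bibitem{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and interpolation of
quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal
functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{DILTV} B. Dyda, L. Ihnatsyeva, J. Lehrb\"ack, H. Tuominen and
A. V. V\"ah\"akangas, \emph{Muckenhoupt $A_p$-properties of distance functions and
applications to Hardy--Sobolev-type inequalities}, Potential Anal. \textbf{50} (2019),
83--105; arXiv:1705.01360.

\bibitem{DV} B. Dyda and A. V. V\"ah\"akangas, \emph{A framework for fractional Hardy
inequalities}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 675--689.

\bibitem{FPW} B. Franchi, C. P\'erez and R. L. Wheeden, \emph{Self-improving properties of
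John--Nirenberg and Poincar\'e inequalities on spaces of homogeneous type},
J. Funct. Anal. \textbf{153} (1998), 108--146.

\bibitem{G} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960),
229--239.

\bibitem{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{HEI} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext,
Springer, New York, 2001.

\bibitem{Ho} T. Horiuchi, \emph{The imbedding theorems for weighted Sobolev spaces},
J. Math. Kyoto Univ. \textbf{29} (1989), 365--403.

\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam and H. Tuominen, \emph{Lebesgue
points and capacities via the boxing inequality in metric spaces},
Indiana Univ. Math. J. \textbf{57} (2008), 401--430.

\bibitem{KLV} J. Kinnunen, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Maximal function
methods for Sobolev spaces}, Math. Surveys Monogr. 257, Amer. Math. Soc.,
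Providence, RI, 2021.

\bibitem{KZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size},
Proc. Amer. Math. Soc. \textbf{131} (2003), 1151--1158.

\bibitem{LMM} J. Lehrb\"ack, \emph{Weighted Hardy inequalities and the size of the
boundary}, Manuscripta Math. \textbf{127} (2008), 249--273.

\bibitem{L} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions},
J. Anal. Math. \textbf{131} (2017), 367--398; arXiv:1402.6134.

\bibitem{LV} J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{In between the inequalities of
Sobolev and Hardy}, J. Funct. Anal. \textbf{271} (2016), 330--364; arXiv:1502.01190.

\bibitem{Lewis} J. L. Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc.
\textbf{308} (1988), 177--196.

\bibitem{MP} P. MacManus and C. P\'erez, \emph{Generalized Poincar\'e inequalities: sharp
self-improving properties}, Internat. Math. Res. Notices (1998), no.~2, 101--116.

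\bibitem{M} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, Berlin, 1985.

\bibitem{PW} C. P\'erez and R. L. Wheeden, \emph{Potential operators, maximal functions,
and generalizations of $A_\infty$}, Potential Anal. \textbf{19} (2003), 1--33.

\bibitem{W} A. Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{109}
(1990), 85--95.

\end{thebibliography}

\end{document}
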